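# From Spectral Analogy to a Diffusion Equation: Error Bounds for Near-Parabolic Wave Transmission at a Granular–Elastic Solid Interface

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations have suggested that a shock transmitted by a granular layer spreads through an undamped elastic plate much as heat would. We prove quantitative forms of this analogy for plates of any shape, with boundary reflections included. For any contact law, the plate's spectral response to a contact force differs from a diffusive one by at most 25% of its peak while the force rises, and by at most 5% while the force is convex. We then derive a diffusion equation with no fitted coefficient. Its diffusivities are the squared wave speeds multiplied by the e-folding time of the force. For a laterally uniform layer of $N\ge3$ Hertzian columns, fully coupled to the plate, this equation reproduces every mode with relative error at most $(2/3)^N$ on an explicit initial time interval. We also treat finite frictional packings at early times, and obtain an inverse-square decay law for the spectral variance.

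## 1. Introduction

An uncompressed assembly of Hertzian spheres has no linear sound speed, and it converts an abrupt shock into a slow, smooth pulse [1]. This property has motivated studies of granular chains in contact with elastic solids [2], and of hexagonal granular layers in contact with thin plates [3,4].

Tempelman, Wang and Vakakis [5] examined the wavenumber content of the field that such a layer transmits to a plate. In a simulation with 14 granules, they found that the spectral variance and entropy decay much like those of a heat equation, roughly as the inverse square of time. A monolithic plate showed no such decay. Their comparison was qualitative: the initial temperature and the anisotropy were chosen to resemble the simulation, the diffusivity was arbitrary, and reflections were excluded. We know of no later work that derives the analogy or bounds its error.

Here we identify the diffusion process, bound its distance from the elastic solution, and determine how the bound depends on the depth of the layer.

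Several established ideas enter the analysis. Kannai's formula [6] expresses heat solutions as Gaussian averages of wave solutions. Exponentially growing excitation is known to imitate loss in a lossless solid [7]. We use the decomposition of multiply monotone functions due to Pólya and Williamson [8,9], and residual estimates of Liouville–Green type [10]. The steepening of the force with depth is related to the doubly exponential tails of Hertzian solitary waves [11,12].

Section 2 describes the hybrid system, and Section 3 sets up the spectral comparison. Section 4 treats the whole loading phase. Section 5 derives the diffusion equation and its dependence on depth, and Section 6 summarizes the results and their limits.

## 2. Wave transmission from the granular layer to the plate

Let $\langle\cdot,\cdot\rangle$ be the mass-weighted inner product on the plate. Let $A\ge0$ be its self-adjoint stiffness operator, including the boundary conditions. The plate starts from rest and obeys

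$$\ddot u+Au=\sum_k F_k(t)\,b_k. \tag{1}$$

Here $F_k$ is a component of a contact force, and $\langle b_k,u\rangle$ is the corresponding contact displacement. We take $\|b_k\|<\infty$. This holds in finite element models, and for a force spread over a small volume of mass $\|b_k\|^{-2}$.

Theorems 1 and 2 use only Eq. (1), so they allow any law of damping, friction or separation. Theorem 3 concerns two specific layers. Both consist of identical spheres of mass $m$, hexagonally packed without compression in $N$ columns parallel to the plate edge. The normal force is proportional to $\delta_+^{3/2}$, where $\delta$ is the overlap. The first column starts with velocity $v_0$ along $x$, and everything else starts from rest.

**Finite packing.** The granules translate and rotate in the plane, possibly between rigid lateral walls. Each granule after the first column touches one or two granules of the preceding column. Friction opposes the slip velocity $v_s$, with magnitude $\mu\tanh(k_s|v_s|)$ times the normal force, where $\mu\le1$. Contact directions at the plate are held fixed. An example is 14 granules in columns of five, four and five.

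**Uniform layer.** The system is laterally periodic and frictionless, and overlaps are linearized in the column displacements $s_j$. The axial force per granule between columns is then $K(s_j-s_{j+1})_+^{3/2}$. We write the Hertz constant at the plate as $\kappa K$, and use the units $t_H=(m/K)^{2/5}v_0^{-1/5}$, $v_0t_H$ and $m$. Put $w=\langle b,u\rangle$, $\delta_j=s_j-s_{j+1}$ for $j<N$, and $\delta_N=s_N-w$. Then

$$\ddot\delta_j=F_{j-1}-2F_j+F_{j+1}\quad(j<N),\qquad \ddot\delta_N=F_{N-1}-F_N-\ddot w, \tag{2}$$

where $F_0=0$, $F_j=(\delta_j)_+^{3/2}$ for $j<N$, and $F_N=\kappa(\delta_N)_+^{3/2}$. The plate is loaded by $F_Nb$, and the only nonzero initial value is $\dot\delta_1=1$. We set $M=m\|b\|^2$.

## 3. Spectral framework

Equation (1) is linear in the forces, so we consider one load $F(t)b$ at a time. It produces the velocity $v=\Phi(t,A)b$, where

$$\Phi(t,\lambda)=\int_0^tF(s)\cos\omega(t-s)\,ds,\qquad\lambda=\omega^2. \tag{3}$$

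For a plane wave, $\omega$ is the wave speed times the wavenumber. If $F\ge0$, the peak of $|\Phi|$ is the impulse $I=\int_0^tF\,ds$.

We call a multiplier *diffusive* if $\Psi(\lambda)=\int e^{-\theta\lambda}dq(\theta)$ for a finite nonnegative measure $q$ on a bounded interval of $\theta\ge0$. The field $\psi=\Psi(A)b$ is then a snapshot of the heat equation generated by $A$, with a source of one sign at the contact. Diffusive multipliers are nonnegative and nonincreasing.

A relative bound $|\Phi-\Psi|\le\eta\Psi$ for all $\lambda\ge0$ gives

$$\|A^r(v-\psi)\|\le\eta\|A^r\psi\|,\qquad r\ge0. \tag{4}$$

This controls two diagnostics of [5] independently of the mesh. First, a Log-Gabor filter has gain at most one, so the filtered fields differ by at most $\eta\|\psi\|$. Second, the normalized cosine–sine spectra of $|v|$ and $|\psi|$ differ by at most $\eta$ in total variation. Indeed, unit vectors $f,g$ satisfy

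$$\sum_n|f_n^2-g_n^2|\le\|f-g\|\,\|f+g\|=2\sin\angle(f,g),$$

and $\sin\angle(|v|,|\psi|)\le\|v-\psi\|/\|\psi\|$.

We also need the feedback of the plate on the granules. For forces that start from zero, differentiating Eq. (3) gives $\dot\Phi=\int_0^t\dot F(s)\cos\omega(t-s)\,ds$. Hence

$$|\langle b_k,\ddot u\rangle|\le\|b_k\|\sum_l\|b_l\|\int_0^t|\dot F_l|\,ds. \tag{5}$$

## 4. The wavenumber spectrum during loading

Extend $F$ by zero to negative times. Call it *$n$-rising* up to time $t$ if its $n$th distributional derivative is a finite nonnegative measure on $(-\infty,t)$. Thus $n=1$ means nondecreasing, and $n=2$ means convex. With $a=t-s$ and integration over $0\le s<t$, define

$$\Psi_1=\int a\,e^{-\lambda a^2/4}\,dF,\qquad \Psi_2=\int\frac{a^2}{2}e^{-3\lambda a^2/32}\,d\dot F,\qquad \Psi_3=\frac{13}{12}\int a\,\frac{1-e^{-\lambda a^2/5}}{\lambda}\,d\ddot F.$$

**Theorem 1.** *If $F$ is $n$-rising up to time $t$, then $\Psi_n$ is diffusive. For every $\lambda\ge0$,*

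$$|\Phi-\Psi_1|\le\frac I4\quad(n=1),\qquad |\Phi-\Psi_2|\le\frac I{20}\quad(n=2),\qquad |\Phi-\Psi_3|\le\frac3{13}\Psi_3\quad(n=3).$$

*Proof.* The first assertion follows from the definitions and from $(1-e^{-\lambda c})/\lambda=\int_0^ce^{-\theta\lambda}d\theta$. Let $S(z)=\sin z/z$. Integrating Eq. (3) by parts once, twice and three times gives, respectively,

$$\Phi=\int aS(\omega a)\,dF,\qquad\Phi=\int\frac{a^2}2S(\omega a/2)^2\,d\dot F,\qquad\Phi=\int a\,\frac{1-S(\omega a)}\lambda\,d\ddot F.$$

The Supplemental Material proves that, for $z>0$,

$$|S(z)-e^{-z^2/4}|\le\frac14,\qquad|S(z)^2-e^{-3z^2/8}|\le\frac1{20},\qquad\frac56\le\frac{1-S(z)}{1-e^{-z^2/5}}\le\frac43. \tag{6}$$

Integrate these inequalities against the nonnegative measures. For the first two, use $I=\int a\,dF$ and $I=\int\frac12a^2\,d\dot F$. ∎

The first bound lasts until the first crest of the force, and the second until its first inflection. The third is a relative bound in every mode, so Eq. (4) applies to it. For illustration, Nesterenko's long-wave pulse has $F\propto\sin^6\Omega t$ [1]. The three bounds then last until the force reaches 100%, about 58% and about 17% of its peak.

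No choice of diffusive multiplier improves the first two constants greatly. For a step force, $\Phi=-2I/(3\pi)$ at $\omega t=3\pi/2$, so $1/4$ cannot be lowered to $1/5$. For a ramp, $\Phi$ rises from $0$ at $\omega t=2\pi$ to $4I/(9\pi^2)$ at $\omega t=3\pi$, so $1/20$ cannot be lowered to $1/45$.

The monolithic system behaves quite differently. After a half-sine shock of duration $t_0$, symmetry gives

$$\Phi=\cos\omega(t-t_0/2)\int_0^{t_0}F(s)\cos\omega(s-t_0/2)\,ds.$$

Take $t_0=1\,\mu\mathrm s$ and $t=20.5\,\mu\mathrm s$, as in [5]. At $\omega=\pi/(t-t_0/2)$ we obtain $\Phi\le-I\cos(\pi/40)$. This multiplier is therefore more than $0.99I$ away from every diffusive one.

## 5. Reduction to a diffusive process

Theorem 1 compares snapshots. We now derive a single diffusion equation that follows the field in time. For a positive increasing force, let $\ell=F/\dot F$ be its e-folding time. Consider

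$$\dot\psi+D(t)A\psi=F(t)b,\qquad\psi(0)=0, \tag{7}$$

and write its solution as $\psi=\Psi(t,A)b$. The load and the boundary conditions are those of Eq. (1).

**Theorem 2.** *Let $F$ be $C^2$ on $(0,t_*]$, with $F(0^+)=0$ and $\dot F>0$, and let $D$ be continuous there. Suppose that $|\dot\ell|\le\varepsilon<1/2$ and $|D/\ell-1|\le\varepsilon$. Then, for $t\le t_*$ and all $\lambda\ge0$,*

$$|\Phi-\Psi|\le\frac{2\varepsilon}{1-\varepsilon}\,\Psi. \tag{8}$$

*Proof.* We compare both multipliers with the Lorentzian $L=F\ell/(1+\xi)$, where $\xi=\lambda\ell^2$. It vanishes at $t=0^+$ and satisfies

$$\dot L=\frac L\ell\Big(1+\dot\ell\,\frac{1-\xi}{1+\xi}\Big)\ge(1-\varepsilon)\frac F{1+\xi}. \tag{9}$$

For the elastic problem, $\Phi=\operatorname{Re}Y$, where $\dot Y-i\omega Y=F$ and $Y(0)=0$. The function $Z=F\ell/(1-i\omega\ell)$ has real part $L$, and

$$\dot Z-i\omega Z=F+\frac{F\dot\ell}{(1-i\omega\ell)^2}.$$

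Duhamel's formula and Eq. (9) give

$$|\Phi-L|\le\varepsilon\int_0^t\frac F{1+\xi}\,ds\le\frac\varepsilon{1-\varepsilon}L. \tag{10}$$

For the diffusion problem,

$$\dot L+D\lambda L=F\Big[1+\dot\ell\,\frac{1-\xi}{(1+\xi)^2}+\Big(\frac D\ell-1\Big)\frac\xi{1+\xi}\Big].$$

The bracket differs from one by at most $\varepsilon/(1+\xi)+\varepsilon\xi/(1+\xi)=\varepsilon$. Since the Green function is positive, $(1-\varepsilon)\Psi\le L\le(1+\varepsilon)\Psi$. Together with Eq. (10), this gives $1-2\varepsilon\le\Phi/\Psi\le(1+\varepsilon)/(1-\varepsilon)$. ∎

The order $\varepsilon$ is exact. Take $F=t^{1/\varepsilon}$ and $D=\ell$. Subtract $\varepsilon F\ell(1-i\omega\ell)^{-3}$ from $Z$, and $\varepsilon L(1-\xi)/(1+\xi)^2$ from $L$. Both residuals become $O(\varepsilon^2F)$, which gives $\Phi/\Psi=1+\varepsilon/2+O(\varepsilon^2)$ at $\xi=1$.

With $D=\ell$, Eq. (7) has no free coefficient. Let $c_L$ and $c_T$ be the plane-stress wave speeds, and $\nu$ Poisson's ratio. The coefficients of $\partial_x^2\psi_x$ and $\partial_y^2\psi_x$ in the axial equation are

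$$\alpha_x=c_L^2\ell(t),\qquad\alpha_y=c_T^2\ell(t),\qquad\frac{\alpha_x}{\alpha_y}=\frac2{1-\nu}.$$

For steel the ratio is 2.86, compared with the value 2 selected for the scalar model of [5].

It remains to show that a granular layer makes $\dot\ell$ small.

**Theorem 3.**

*(a) In a finite packing with $N\ge2$, put $p_N=5(3/2)^N-6$. As $t\to0$, every normal force on the plate satisfies*

$$F_k\sim C_kt^{p_N}\ \ (C_k>0),\qquad\ell_k\sim t/p_N,\qquad\dot\ell_k\to1/p_N.$$

*The tangential forces are $o(t^{p_N})$. These limits are uniform in $A$ for bounded $\|b_k\|$. Thus, for any $\varepsilon\in(1/p_N,1/2)$, Eq. (8) holds initially for all normal loads with the common coefficient $D=t/p_N$.*

*(b) In a uniform layer with $N\ge3$, suppose that*

$$0<t\le\frac12,\qquad\kappa(1+M)\Big(\frac{t^{15/4}}{20}\Big)^{(3/2)^{N-2}}\le\frac1{200}\Big(\frac23\Big)^N. \tag{11}$$

*Then the force on the plate and the solution of Eq. (7) with $D=\ell$ satisfy*

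$$\frac18\Big(\frac23\Big)^N\le\dot\ell\le\frac25\Big(\frac23\Big)^N,\qquad|\Phi-\Psi|\le\Big(\frac23\Big)^N\Psi\quad\text{for all }\lambda\ge0. \tag{12}$$

For a given plate and sufficiently large $N$, condition (11) holds throughout $0<t\le1/2$.

*Proof of (a).* Let $d_1=1$ and $d_{j+1}=2+\frac32d_j$, so that $p_j=\frac32d_j$. Count the plate contact points as column $N+1$. Let $U_j(t)$ be the largest displacement, up to time $t$, in columns $j$ and beyond.

No new contacts form at small times. For $j\ge2$, every overlap that loads these columns is $O(U_{j-1})$. Therefore

$$U_1\le v_0t+Ct^2U_1^{3/2},\qquad U_j\le Ct^2U_{j-1}^{3/2}.$$

For the plate, this follows from Eq. (3), with $C$ independent of $A$. Hence $U_j=O(t^{d_j})$, and the corresponding velocities are $O(t^{d_j-1})$. All spins tend to zero. Friction is thus negligible relative to the normal force at contacts that do not involve column 1.

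We claim that each granule in column $j\ge2$ has acceleration $t^{p_{j-1}}(g+o(1))$, where $g\ne0$ lies within $30^\circ$ of the $x$-axis. The contact normals between columns lie at $\pm30^\circ$. They have positive inner products with the leading displacement of column $j-1$, by the initial condition if $j=2$ and by induction otherwise. Each incoming overlap is therefore asymptotic to a positive multiple of $t^{d_{j-1}}$.

At the first interface, friction turns the force toward the axis by at most $45^\circ$, so the force remains in the $30^\circ$ cone. All forces on column $j$ other than the incoming ones are $O(t^{p_j})$. This proves the claim.

The normal forces on the plate have total variation $O(t^{p_N})$. Let $W$ be the largest contact acceleration of the plate up to time $t$. Differentiating the friction law and using Eq. (5) gives

$$W\le Ct^{p_N}+Ct^{p_N+1}(1+W).$$

Thus $W=O(t^{p_N})$, and each plate overlap has $\ddot\delta\sim ct^{d_N-2}$ with $c>0$. Integrate twice and substitute in $\ell=\frac23\delta/\dot\delta$ and $\dot\ell=\frac23(1-\delta\ddot\delta/\dot\delta^2)$. ∎

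*Proof of (b).* Fix $t$ satisfying (11). Let $J$ denote integration from zero, and put

$$r_j=\sup_{(0,t]}\frac{F_j}{F_{j-1}},\qquad y_j=\Big(\frac{t^{15/4}}{20}\Big)^{(3/2)^{j-2}},\qquad 2\le j\le N.$$

Note that $y_2<0.00372$.

*Step 1: the back-reaction is small.* Assume provisionally that all forces are positive and increasing, that $r_j\le1/200$, and that $(1+M)r_N\le1/200$. The argument for (a), applied to Eq. (2), shows that these assumptions hold initially. Equations (2) and (5) give $\ddot\delta_j=(1-\chi_j)F_{j-1}$ for $j\ge2$, with

$$0\le\chi_j\le2r_j\quad(j<N),\qquad|\chi_N|\le(1+M)r_N. \tag{13}$$

Also, $-2\delta_1^{3/2}\le\ddot\delta_1\le0$. At times $s\le t$ this yields

$$\delta_1\le s,\qquad\dot\delta_1\ge1-\tfrac45s^{5/2}>0.858,\qquad\delta_1\ge s\big(1-\tfrac8{35}s^{5/2}\big).$$

Consequently $F_1\ge0.93s^{3/2}$ and $F_2\le(\frac4{35}s^{7/2})^{3/2}$, so $r_2\le0.042t^{15/4}$. For $2\le j<N$,

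$$\delta_{j+1}\le1.005J^2F_j\le1.005\,r_jJ^2F_{j-1}\le1.02\,r_j\delta_j.$$

It follows that $1.02^3r_{j+1}\le(1.02^3r_j)^{3/2}$, with an additional factor $\kappa$ when $j+1=N$. Since $1.02^3\cdot0.042<1/20$, we obtain $r_j\le y_j$ for $j<N$, and $r_N\le\kappa y_N$.

By (11), these bounds strictly improve the provisional ones. Moreover, $\dot\delta_1>0$ and $\ddot\delta_j>0$ for $j\ge2$. By continuity, the assumptions hold on all of $(0,t]$.

*Step 2: each column reduces the variation of the e-folding time.* Define

$$e(G)=\frac d{dt}\frac G{\dot G}=1-\frac{G\ddot G}{\dot G^2}.$$

Then $e(F_j)=\frac23e(\delta_j)$ and $e(F_N)=\dot\ell$. Suppose that $G$ increases from zero and that $0\le\alpha\le e(G)\le\beta$. Integrating $\frac d{dt}(G^2/\dot G)=G(1+e(G))$ gives

$$\frac1{1+\beta}\le\frac{\dot G\,JG}{G^2}=1-e(JG)\le\frac1{1+\alpha}.$$

Applying this twice, we find

$$\frac\alpha{1+2\alpha}\le e(J^2G)\le\frac\beta{1+2\beta}. \tag{14}$$

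Let $\Lambda_j$ be the ratio of the supremum of $1-\chi_j$ to its infimum. Integrating Eq. (13) shows that $1-e(\delta_j)$ and $1-e(J^2F_{j-1})$ agree within a factor $\Lambda_j^2$. If $e(F_{j-1})\ge0$, the latter quantity lies in $(0,1]$. The two then differ by at most $\zeta_j=\Lambda_j^2-1$. Step 1 gives

$$\zeta_j\le4.1y_j\quad(j<N),\qquad\zeta_N\le\frac{4.1}{200}\Big(\frac23\Big)^N,\qquad\sum_{j=3}^N\Big(\frac32\Big)^{j-1}\zeta_j<0.016.$$

Let $e_j^-$ and $e_j^+$ be the infimum and supremum of $e(F_j)$. As long as $e_{j-1}^-\ge0$, Eq. (14) implies

$$e_j^-\ge\frac23\Big(\frac{e_{j-1}^-}{1+2e_{j-1}^-}-\zeta_j\Big),\qquad e_j^+\le\frac23\Big(\frac{e_{j-1}^+}{1+2e_{j-1}^+}+\zeta_j\Big). \tag{15}$$

*Step 3: iteration.* Step 1 gives $1\le e(\delta_1)\le1+2^{-3/2}/0.858^2<3/2$. Hence $e(F_1)\in[2/3,1]$, and Eq. (15) gives $e(F_2)\in[0.18,0.233]$.

Multiply Eq. (15) by $(3/2)^j$ and induct on both bounds together. For $3\le j\le N$,

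$$\Big(\frac32\Big)^je_j^+\le\frac94\cdot\frac{0.233}{1.466}+0.016<\frac25,$$

$$\Big(\frac32\Big)^je_j^-\ge\frac94\cdot\frac{0.18}{1.36}\prod_{i\ge3}\Big(1+\frac45\Big(\frac23\Big)^i\Big)^{-1}-0.016\ge0.297e^{-32/45}-0.016>\frac18.$$

This proves the bounds on $\dot\ell$. Theorem 2 applies with $\varepsilon=\frac25(2/3)^N<0.12$, for which $2\varepsilon/(1-\varepsilon)<(2/3)^N$. ∎

We finally turn to the spectral variance and entropy, measured in the plate's own modes. Let $P_n$ be the fraction of kinetic energy in mode $n$, and set $\sigma^2=\sum\lambda_nP_n$ and $H=-\sum P_n\log P_n$. Let $\hat b_n$ be the modal coefficients of $b$. Define $\sigma_L^2$ and $H_L$ in the same way from the normalized weights $Q_n\propto\hat b_n^2(1+\ell^2\lambda_n)^{-2}$.

Under the hypotheses of Theorem 2, Eq. (10) gives $\Gamma^{-1}Q_n\le P_n\le\Gamma Q_n$, with $\Gamma=(1-2\varepsilon)^{-2}$. Therefore

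$$\Gamma^{-1}\sigma_L^2\le\sigma^2\le\Gamma\sigma_L^2,\qquad\Gamma^{-1}H_L\le H\le\Gamma H_L. \tag{16}$$

The entropy bounds follow from $H\le-\sum P_n\log Q_n$ and the same inequality with $P$ and $Q$ exchanged. Up to the factor $\Gamma$, both measures thus depend on the granular dynamics only through $\ell(t)$. The reference variance is nonincreasing in $\ell$, because

$$\frac{d\sigma_L^2}{d(\ell^2)}=-2\operatorname{Cov}_Q\Big(\lambda,\frac\lambda{1+\ell^2\lambda}\Big)\le0.$$

To obtain a rate, idealize the load spectrum by the density $\omega^{d-1}d\omega$ below a cutoff $\omega_c$. Here $d=1$ represents a uniformly loaded edge, and $d=2$ an isolated contact on a large plate. Direct integration gives, as $\ell\omega_c\to\infty$,

$$\sigma_L^2\sim\ell^{-2}\quad(d=1),\qquad\sigma_L^2\sim2\ell^{-2}\log(\ell\omega_c)\quad(d=2).$$

By Theorem 3, $\ell$ is comparable to $(2/3)^Nt$. In this regime the variance is therefore of order $t^{-2}$, up to the logarithm, which is the exponent of the trend reported in [5]. A heat kernel with constant $D$ instead gives $d/(4Dt)$. The faster decay arises because the diffusivity in Eq. (7) grows linearly in time.

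## 6. Concluding remarks

Diffusion-like transmission requires neither dissipation nor multiple scattering. It follows from the shape of the contact force. A convex force produces a spectral response within 5% of a diffusive one, measured against its peak. A force with a slowly varying e-folding time makes the plate follow Eq. (7) in every mode. In a uniform Hertzian layer, each additional column reduces the error bound by a factor $2/3$.

The results have different ranges. Theorem 3 omits viscous contact damping and covers the leading edge of the pulse, where the force is still small. It does not reach the times displayed in the simulation of [5]. Theorem 1 applies to that full model for as long as each contact force keeps rising, and the hypothesis of Theorem 2 can be checked from a force record. Bounding $\dot\ell$ directly from the granular equations up to the arrival of the main pulse remains open.

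## Supplemental Material

We prove the inequalities (6). The function $S$ decreases on $[0,4.49]$ and satisfies $S\ge1-z^2/6$. Its first sidelobe gives $|S|<0.2173$ for $z\ge\pi$. For $s=z^2/\pi^2\le1$, Euler's product gives

$$(1-s)2^{-s}\le S(z)\le e^{-z^2/6}. \tag{S1}$$

The lower bound uses $1-s/n^2\ge(1-1/n^2)^s$ and $\prod_{n\ge2}(1-1/n^2)=1/2$.

*First inequality.* By (S1), $S-e^{-z^2/4}\le\max_{0\le y\le1}(y-y^{3/2})=4/27$ on $[0,\pi]$. Beyond $\pi$ this difference is below $0.2173$. The opposite difference is bounded as follows.

- For $z^2\le6$, it is at most $e^{-z^2/4}-1+z^2/6$. This is convex in $z^2$, and hence at most $e^{-3/2}<0.224$.
- For $\sqrt6\le z\le\pi$, it is at most $e^{-3/2}$.
- For $\pi\le z\le3.8$, it is at most $0.085+0.162$.
- For $z\ge3.8$, it is at most $0.028+0.218$.

*Second inequality.* For $z\ge\pi$, both terms lie in $[0,0.048]$. For $z\le\pi$, (S1) gives $S^2-e^{-3z^2/8}\le\max_{0\le y\le1}(y-y^{9/8})<0.044$. Since $3\pi^2/8-\log4>2.3$, the opposite bound follows from (S1) if

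$$\varphi(s)=e^{-2.3s}-(1-s)^2-4^s/20\le0\quad\text{on }[0,1].$$

The function $\varphi''$ decreases and changes sign between $0.3$ and $0.7$. Also, $\varphi(0.7)<-0.02$ and $|\varphi'(0.7)|<0.045$. The tangent at $0.7$ therefore shows that $\varphi<0$ on the concave part. On the convex part, $\varphi$ is negative because it is negative at both endpoints.

*Third inequality.* On $[0,2\pi]$, concavity gives $1-S\ge1-e^{-z^2/6}\ge\frac56(1-e^{-z^2/5})$. Beyond $2\pi$, we have $1-S\ge1-1/(2\pi)>5/6$. The upper bound is equivalent to $\frac43e^{-z^2/5}-S\le\frac13$, whose left side is bounded as follows.

- For $z^2\le5$, it is at most $\frac43e^{-z^2/5}-1+z^2/6$. This is convex in $z^2$, with endpoint values $1/3$ and less than $0.324$.
- For $5\le z^2\le7$, it is at most $0.491-0.179$.
- For $\sqrt7\le z\le\pi$, it is at most $0.329$.
- For $\pi\le z\le3.5$, it is at most $0.186+0.101$.
- For $z\ge3.5$, it is at most $0.1151+0.2173<1/3$. ∎
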